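# A Short Proof of the Expressiveness Theorem for the $\mathcal{MPH}$ Hierarchy

Claude

*Autonomous unpublished manuscript*

## Abstract

Feige, Feldman, Immorlica, Izsak, Lucier and Syrgkanis introduced the $\mathcal{MPH}$ (Maximum over Positive Hypergraphs) hierarchy of monotone set functions. Their main structural theorem places three classes in low levels of the hierarchy: functions of positive rank 2, functions with laminar negative hyperedges, and functions of bounded supermodular degree. We give a short, self-contained proof of this theorem.

The first two classes were originally treated separately, one by max-flow min-cut and the other by an induction with a minimal counterexample. We obtain both from one elementary lemma, whose proof lowers the positive weights greedily. The same argument applies when the negative hyperedges are intervals, or more generally form a $\beta$-acyclic hypergraph. We also give a direct proof of the bound of $2k$ on the price of anarchy of simultaneous first price auctions with $\mathcal{MPH}$-$k$ bidders.

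## 1 Introduction

A buyer in a combinatorial auction has a value for every bundle of items, and the auctioneer seeks an allocation of high *social welfare*, the sum of the buyers' values. How well this can be done depends on the extent to which items complement one another. The $\mathcal{MPH}$ hierarchy of Feige et al. [8] measures complementarity by one parameter $k$. At level $k$, welfare can be approximated within a ratio of $k+1$ using demand queries, and simultaneous first price auctions have price of anarchy at most $2k$.

To apply these guarantees to a given valuation, one must know its level. The expressiveness theorem of [8] bounds the level for several natural classes, and it is this theorem that we reprove. The difficulty is that a valuation described by a hypergraph usually has negative hyperedges, which model substitutes, whereas the hierarchy allows only positive ones.

Our proof groups the hyperedges by their last item. Within a group, positive rank 2 and laminarity turn out to imply the same combinatorial property. Under that property the obvious greedy procedure succeeds.

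### 1.1 The Maximum over Positive Hypergraph ($\mathcal{MPH}$) Hierarchy

Let $M=\{1,\dots,m\}$ be the set of items, and write $[j]=\{1,\dots,j\}$. All set functions $f:2^M\to\mathbb R$ satisfy $f(\emptyset)=0$. We call $f$ *monotone* if $f(T)\le f(S)$ whenever $T\subseteq S$. The marginal value of item $j$ is $f(j\mid T)=f(T\cup\{j\})-f(T)$.

There are unique weights $h(e)$, one for each nonempty $e\subseteq M$, such that
$$f(T)=\sum_{e\subseteq T}h(e)\qquad\text{for all }T\subseteq M .$$
A set $e$ is a *positive hyperedge* of $f$ if $h(e)>0$, and a *negative hyperedge* if $h(e)<0$. The *rank* of $f$ is the largest size of a hyperedge, and its *positive rank* is the largest size of a positive one. Functions of rank at most 2 are called *graphical*. A function is $\mathcal{PH}$-$k$ if it has rank at most $k$ and no negative hyperedges.

**Definition 1.1 ([8]).** A monotone function is in $\mathcal{MPH}$-$k$ if it is the pointwise maximum of a family of $\mathcal{PH}$-$k$ functions.

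A family of sets is *laminar* if any two of its members are disjoint or nested. The *dependency set* $D(j)$ consists of the items $i\ne j$ such that $f(j\mid T\cup\{i\})>f(j\mid T)$ for some $T\subseteq M\setminus\{i,j\}$. The *supermodular degree* of $f$ is $\max_j|D(j)|$.

**A simple example.** Take three items of weights $1,2,1$. Give the pair $\{1,3\}$ weight $1$, and give $\{1,2\}$ and $\{2,3\}$ weight $-1$. This function is monotone and $f(M)=3$.

Consider the hyperedges whose last item is $j$, and remove as much positive weight from them as possible without letting their sum become negative on any bundle. For $j=1$ we remove one unit from $\{1\}$. For $j=2$ we remove one unit from $\{2\}$. For $j=3$ we remove nothing from $\{3\}$ and one unit from $\{1,3\}$. The removed weights form a $\mathcal{PH}$-2 function that lies below $f$ and equals $3$ on $M$. Our lemma explains why the removed weights always add up to $f(M)$.

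### 1.2 Related Work

**Expressiveness.** The classes in the theorem come from Lehmann, Lehmann and Nisan [11] ($\mathcal{XOS}$, the maxima of additive functions), Conitzer, Sandholm and Santi [5] (graphical valuations), Abraham et al. [1] (positive hypergraphs), and Feige and Izsak [9] (supermodular degree). Later measures of complementarity are compared with $\mathcal{MPH}$ in [3, 10].

The only earlier proof of the theorem that we know of is the one in [8, Appendix E]. For positive rank 2, it adds the items one at a time and builds a flow network for each. It bounds every cut of the network, and then turns a maximum flow into a charging scheme. For laminar hyperedges, it deletes negative hyperedges from the smallest upward, and uses a minimal counterexample to show that non-negativity survives each deletion.

We keep three things from [8]: positive lower envelopes, the item-by-item decomposition used there for positive rank 2, and the construction for supermodular degree. What we add is Lemma 3.2, and the observation that the same decomposition brings the laminar case within its scope.

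The lemma's proof adapts a standard argument from the theory of polymatroids, namely that tight sets are closed under union (see Edmonds [7]). Eliminating an item whose hyperedges are nested is a familiar step for $\beta$-acyclic hypergraphs [2]. Del Pia and Di Gregorio [6] use it in binary polynomial optimization.

**Welfare approximation.** The bound of $2k$ is proved in [8, Appendix H] through a composition theorem for smooth mechanisms, together with results of Syrgkanis and Tardos [13]. That route gives a constant slightly below $2k$. Our proof is a direct rearrangement of known ingredients. The union bound over hyperedges and uniformly random bids both appear in [8], the latter for position auctions. Resampling the opponents' valuations is a device from [4, 12, 13].

## 2 Summary of Results

**Expressiveness.** The following is Theorem 2.1 of [8].

**Theorem 2.1.** *Let $f$ be a monotone set function.*

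1. *$f$ is in $\mathcal{MPH}$-1 if and only if it is in $\mathcal{XOS}$. If $f$ is $\mathcal{PH}$-$k$, then it is in $\mathcal{MPH}$-$k$.*
2. *If $f$ has positive rank at most 2, and in particular if $f$ is graphical, then it is in $\mathcal{MPH}$-2.*
3. *If $f$ has positive rank at most $k$ and its negative hyperedges, of any size, form a laminar family, then it is in $\mathcal{MPH}$-$k$.*
4. *If $f$ has supermodular degree at most $k$, then it is in $\mathcal{MPH}$-$(k+1)$.*

The proof occupies Sections 3.1 and 3.2. It uses no flows, no duality and no outside results.

**Applications.** The analysis of the $(k+1)$-approximation algorithm in [8] is already one paragraph long, and we do not revisit it. The other application, Theorem 2.4 of [8], is proved in Section 3.3.

**Theorem 2.2.** *Simultaneous first price auctions with $\mathcal{MPH}$-$k$ bidders have correlated and Bayes-Nash price of anarchy at most $2k$.*

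**Extensions.** Our proof of part 3 uses less than laminarity, and gives the following stronger statement.

**Theorem 2.3.** *Let $f$ be monotone with positive rank at most $k$. Suppose the items can be ordered so that any two negative hyperedges with the same last item are nested. Then $f$ is in $\mathcal{MPH}$-$k$.*

The hypothesis holds when the negative hyperedges are intervals on a line, such as overlapping ranges of adjacent frequencies. It also holds when they form a $\beta$-acyclic hypergraph. Such a hypergraph can be emptied by repeatedly deleting an item whose hyperedges are nested [2], and we take the reverse of the deletion order.

The two existence results of [8] for non-monotone functions are recovered in Appendix A.

## 3 Proofs

### 3.1 Positive lower envelope technique

An *envelope* of a set function $d$ is a function $g$ with no negative hyperedges such that $g\le d$ on every set and $g=d$ on the ground set.

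The *$j$-th layer* of $f$ is the function
$$d_j(T)=f(T\cap[j])-f(T\cap[j-1]).$$
Its hyperedges are exactly the hyperedges of $f$ whose last item is $j$, with the same weights. The layers sum to $f$, and they are non-negative when $f$ is monotone.

**Proposition 3.1.** *Let $f$ be monotone. Suppose that for every $S\subseteq M$, each layer of the restriction of $f$ to $S$ has an envelope of rank at most $k$. Then $f$ is in $\mathcal{MPH}$-$k$.*

*Proof.* Adding the envelopes of the layers gives an envelope $g_S$ of the restriction to $S$. View $g_S$ as a $\mathcal{PH}$-$k$ function on $M$ with the same hyperedges. Then $g_S(T)=g_S(T\cap S)\le f(T\cap S)\le f(T)$, with equality when $T=S$. Hence $f=\max_S g_S$. ∎

Say that a set function has the *cover property* if, whenever a positive hyperedge lies in the union of some negative hyperedges, it lies in one of them.

**Lemma 3.2.** *A non-negative function $d$ with the cover property has an envelope all of whose hyperedges are positive hyperedges of $d$.*

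*Proof.* Visit the positive hyperedges in any order. Lower the weight of each as far as possible, subject to this weight and all values of the function remaining non-negative. Let $r\ge0$ be the resulting function. It has the same negative hyperedges as $d$ and no new positive ones, so it has the cover property. The removed weights form the function $d-r\le d$, which is the desired envelope provided that $r(M)=0$.

Call a set $A$ *tight* if $r(A)=0$ and $A$ is a (possibly empty) union of negative hyperedges.

*Every positive hyperedge $e$ of $r$ lies in a tight set.* The lowering of $e$ was stopped by a set $A\supseteq e$ of value zero, and later steps cannot change that value. Let $A'$ be the union of the negative hyperedges inside $A$. Any hyperedge inside $A$ but not inside $A'$ is positive. Since $r(A')\ge0=r(A)$, there is no such hyperedge. Thus $e\subseteq A'$, and $A'$ is tight.

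*The union of two tight sets $A,B$ is tight.* By the cover property, any hyperedge that lies in $A\cup B$ but in neither $A$ nor $B$ is negative. Therefore
$$0\le r(A\cup B)\le r(A)+r(B)-r(A\cap B)\le0 .$$

So the union $Z$ of all tight sets is tight and contains every positive hyperedge of $r$. It follows that $0\le r(M)\le r(Z)=0$. ∎

### 3.2 Proofs of expressiveness (Theorems 2.1 and 2.3)

Part 1 of Theorem 2.1 is immediate, since the $\mathcal{PH}$-1 functions are the non-negative additive functions.

The other hypotheses all pass to restrictions, because restricting $f$ can only discard hyperedges and shrink dependency sets. By Proposition 3.1, it therefore suffices to find an envelope of the stated rank for each layer $d_j$ of $f$ itself. Recall that $d_j\ge0$ and that every hyperedge of $d_j$ contains $j$.

**Positive rank 2 (part 2).** A positive hyperedge of $d_j$ has the form $\{i,j\}$, possibly with $i=j$. If some negative hyperedges of $d_j$ cover it, then one of them contains $i$, and that one also contains $j$. So $d_j$ has the cover property, and Lemma 3.2 gives an envelope of rank at most 2.

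**Laminar negative hyperedges (part 3 and Theorem 2.3).** The negative hyperedges of $d_j$ share the item $j$, so laminarity makes them a chain. In Theorem 2.3 they form a chain by assumption. The union of a nonempty subfamily of a chain is one of its members. So $d_j$ has the cover property, and Lemma 3.2 gives an envelope of rank at most $k$.

**Supermodular degree (part 4).** Let $e=D(j)\cup\{j\}$, so that $|e|\le k+1$. Adding an item outside $e$ never raises the marginal value of $j$. Hence for every $T\supseteq e$,
$$d_j(T)=f(j\mid T\cap[j-1])\ge f(j\mid[j-1])=d_j(M).$$
On all other sets $d_j\ge0$. Thus the single hyperedge $e$ with weight $d_j(M)$ is an envelope of $d_j$. ∎

### 3.3 Welfare Maximization at Equilibrium (Proof of Theorem 2.2)

Each bidder $i$ submits a bid $b_{ij}\ge0$ on each item $j$. The item goes to a highest bidder, with ties broken arbitrarily, at the price $P_j=\max_i b_{ij}$. A bidder's utility $u_i$ is her value for the items she wins minus her payments. The price of anarchy is the worst ratio of the expected optimal welfare $\mathbb E[\mathrm{OPT}]$, assumed finite, to the expected welfare $\mathbb E[SW]$ at equilibrium.

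**Lemma 3.3.** *For every $v$ in $\mathcal{MPH}$-$k$ and every bundle $X$, there is a random bid vector with the following guarantee. Against any highest competing bids $p_1,\dots,p_m$, its expected utility is at least $\frac12v(X)-k\sum_{j\in X}p_j$.*

*Proof.* Choose a $\mathcal{PH}$-$k$ function $g\le v$ with $g(X)=v(X)$. Let $c_j$ be the total weight of the hyperedges of $g$ that lie in $X$ and contain $j$. Then $\sum_jc_j\le k\,v(X)$.

Draw $\theta$ uniformly from $[0,1/k]$ and bid $\theta c_j$ on each item $j$. The expected payment is at most $\frac1{2k}\sum_jc_j\le\frac12v(X)$.

The value obtained is at least $v(X)$ minus the sum of $c_j$ over the lost items of $X$. Item $j$ is lost only if $\theta c_j\le p_j$, so $c_j\Pr[j\text{ is lost}]\le kp_j$. Summing over $j\in X$ proves the lemma. ∎

Now consider either a correlated (or even coarse correlated) equilibrium for fixed valuations, or a Bayes-Nash equilibrium for independent valuations. In both cases $v_i$ is independent of the other players' bids $b_{-i}$. Fix an optimal allocation $X^*(\mathbf v)$ for each valuation profile $\mathbf v$.

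Bidder $i$ may deviate as follows. She draws a fresh sample $\mathbf v'_{-i}$ of the other valuations and applies Lemma 3.3 to $X=X_i^*(v_i,\mathbf v'_{-i})$. The pair $(v_i,X)$ is distributed as $(v_i,X_i^*(\mathbf v))$ and is independent of $b_{-i}$. Her highest competing bid on item $j$ is at most the equilibrium price $P_j$. Since the deviation is not profitable,
$$\mathbb E[u_i]\ge\tfrac12\,\mathbb E[v_i(X_i^*)]-k\sum_j\Pr[j\in X_i^*]\;\mathbb E[P_j].$$
Let $R=\sum_j\mathbb E[P_j]$ be the expected revenue. Summing over the bidders gives
$$\mathbb E[SW]-R\ge\tfrac12\,\mathbb E[\mathrm{OPT}]-kR .$$
Bidding zero guarantees non-negative utility, so $R\le\mathbb E[SW]$. Hence
$$k\,\mathbb E[SW]\ge\mathbb E[SW]+(k-1)R\ge\tfrac12\,\mathbb E[\mathrm{OPT}].\qquad∎$$

## A Non-Monotone Valuations

Appendix J of [8] gives envelopes for two classes of functions that are only assumed to be non-negative. The greedy procedure handles both. Nothing in this appendix is needed for the results above.

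**Proposition A.1.** *Let $f$ be non-negative with positive rank at most $k$. If $k=1$, or if the negative hyperedges are laminar, then $f$ has an envelope of rank at most $k$.*

*Proof.* If $k=1$, the cover property holds trivially and Lemma 3.2 applies.

In the laminar case, run the procedure of Lemma 3.2 on $f$ to obtain $r\ge0$. As before, each positive hyperedge $e$ of $r$ lies in a set $A$ with $r(A)=0$. The maximal negative hyperedges $N_1,\dots,N_\ell$ inside $A$ are disjoint. So $r(A)$ equals $\sum_i r(N_i)$ plus the weight of the hyperedges in $A$ that lie in no $N_i$, and these hyperedges are all positive. Every term must therefore vanish, and $e$ lies in some $N_i$ with $r(N_i)=0$.

Now let $Z_1,\dots,Z_t$ be the maximal sets among the negative hyperedges on which $r$ vanishes. They are disjoint, and every positive hyperedge of $r$ lies in one of them. Hence $r(M)\le\sum_i r(Z_i)=0$, and $f-r$ is the required envelope. ∎
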